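\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\s}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\gr}{\nabla}
\newcommand{\he}{\mathrm{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

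\title[Markovian coupling of uniformly elliptic diffusions]{Markovian coupling of uniformly elliptic diffusions: the critical dimension is two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We determine the dimensions in which uniform ellipticity alone allows two copies of a diffusion to be coupled without looking into the future. In the plane, every driftless uniformly elliptic diffusion with bounded measurable coefficients has a successful Markovian coupling. The tail of the coupling time obeys a polynomial bound that depends only on the ellipticity ratio, and a local version holds with a bounded drift. In each dimension $d\geq3$ there is a smooth periodic time-change of Brownian motion for which no co-adapted coupling is successful. This also shows that the small-oscillation condition required by the mirror coupling of Lindvall and Rogers is of the right order in $d$. The planar coupling is obtained from the independent one by a single step of policy improvement.
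\end{abstract}

\maketitle

\section{Introduction}

The mirror coupling of Lindvall and Rogers~\cite{LR} is a standard way of making two copies of a diffusion in $\R^d$ meet. It is known to succeed when the diffusion matrix varies little over space (see also~\cite{ChenLi}). No such restriction is needed for the \emph{laws} of the two copies to merge: for a driftless diffusion, the Krylov--Safonov estimate~\cite{KS} gives this under uniform ellipticity alone. A successful coupling therefore exists~\cite{SS}, but in it each copy may depend on the future of the other. The aim of this paper is to decide whether uniform ellipticity also guarantees a successful coupling that is \emph{co-adapted}, i.e.\ makes no use of the future. We prove that it does if and only if $d\leq2$.

Our starting point is the work of Jacka, Mijatovi\'c and \v{S}iraj~\cite{JMS} on Howard's policy iteration algorithm~\cite{Howard} for controlled diffusions. Their main technical result, \cite[Lemma~7]{JMS}, states that under a locally Lipschitz policy the mirror coupling succeeds with high probability from sufficiently close starting points. They also point out that this coupling need not succeed almost surely. In the plane we go beyond their result in three ways:
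(1) the coefficients are only measurable;
(2) the estimates are polynomial and depend on no modulus of continuity;
(3) in the absence of drift, the copies meet almost surely from any starting points.
For $d\geq3$ we show that (2) and (3) are false, whichever co-adapted coupling is used.

Point (2) matters in control because policy improvement does not preserve regularity. When the diffusion coefficient is controlled, smooth data can produce discontinuous policies (see~\cite{Miao}), and in~\cite{JMS} the Lipschitz constants of the iterates are kept bounded by assumption. It follows from our results that co-adapted coupling yields bounds that are uniform over policies only in dimensions one and two.

In the plane, no function of the distance between the two copies can serve as a Lyapunov function in general (Section~\ref{sec:distance}). We use instead the expected collision time of two \emph{independent} copies, which has a logarithmic singularity on the diagonal. We regard it as the payoff of the independent coupling and improve that policy once, by correlating the two noises along the mixed second derivative of the payoff. The key fact, Proposition~\ref{prop:M}, is that this derivative is non-degenerate at every scale. Each scale then contributes a fixed gain, which is enough to make the copies meet. For Brownian motion the construction returns a damped mirror coupling.

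For $d\geq3$ we divide the torus into small cells and let the speed of a Brownian motion oscillate at a different frequency in each cell. When the two copies are in different cells, their speeds behave like independent random variables under every co-adapted coupling. Noises of very different sizes cannot cancel, so the difference of the copies is transient.

Couplings of elliptic diffusions have an extensive literature. Reflection couplings succeed under curvature conditions~\cite{Kendall86,Cranston}, and they yield regularity estimates when the diffusion matrix is continuous or has small oscillation~\cite{PW,PP,Kusuoka}. Their analytic counterpart is the method of Ishii and Lions~\cite{IL} (see~\cite{PP,AMP}). Banerjee and Kendall show that Markovian \emph{maximal} couplings are rare~\cite{BK17}, and note in~\cite{BK18} the difficulty of applying~\cite{LR} when the diffusion matrix varies appreciably. For measurable coefficients the closest work is that of Arroyo and Parviainen~\cite{AP}. They couple random walks on ellipsoids of equal volume when the ellipticity ratio is below $(d+1)/(d-1)$, and give examples showing that their method needs a restriction of this kind. We know of no earlier result that removes the restriction in the plane, or that rules out all co-adapted couplings of a driftless uniformly elliptic diffusion on $\R^d$.

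Several ingredients come from elsewhere. Coupling is treated as a control problem in~\cite{Kendall07}, among other places, and expected collision counts are a standard tool for independent random walks~\cite{BPS}. The planar heat kernel bounds in Lemma~\ref{lem:kernel} are of a known type (cf.~\cite{Escauriaza,Andrews}). The correctors in Lemma~\ref{lem:corrector} are those of reiterated homogenisation~\cite{BLP}.

The results are stated in Sections~\ref{sec:plane} and~\ref{sec:high}, illustrated in Section~\ref{sec:examples} and proved in Section~\ref{sec:proofs}.

\section{Planar diffusion processes}
\label{sec:plane}

We first fix notation in an arbitrary dimension $d$. Consider the SDE
\begin{equation}
\label{eq:sde}
\mathrm{d}X_t=\s(X_t)\dd B_t+\mu(X_t)\dd t,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion, and put $a:=\s\s^T$.

\begin{ass}
\label{ass}
The functions $\s:\R^d\to\R^{d\times d}$ and $\mu:\R^d\to\R^d$ are Borel, $\mu$ is bounded, $\s$ is symmetric, and $I\leq\s\leq KI$ for a constant $K\geq1$.
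\end{ass}

\begin{remark}
Any bounded uniformly elliptic diffusion matrix can be brought to this form by taking its symmetric square root and rescaling time. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|$ for the operator norm, $M:M':=\tr(M^TM')$, $\he$ for the Hessian, and $D(x,r)$ for the open ball of radius $r$ about $x$.
\end{remark}

A \emph{co-adapted coupling} started at $(x,y)$ is a pair $W=(X,Y)$ of $(\F_t)$-adapted solutions of~\eqref{eq:sde}, with $X_0=x$ and $Y_0=y$, driven by two $(\F_t)$-Brownian motions $B$ and $B'$. The filtered probability space is arbitrary. By the Kunita--Watanabe inequality, $\mathrm{d}\langle B^i,B'^j\rangle_t=J^{ij}_t\dd t$ for a matrix process with $\|J_t\|\leq1$. The coupling is \emph{Markovian} if $W$ is a time-homogeneous strong Markov process. Let
\[
Z:=X-Y,\qquad \rho_0:=\inf\{t\geq0:Z_t=0\},\qquad \rho_R:=\inf\{t\geq0:|Z_t|\geq R\}\quad(R>0),
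\]
with $\inf\emptyset=\infty$. The coupling is \emph{successful} if $\rho_0<\infty$ a.s.

For the rest of this section $d=2$. Then~\eqref{eq:sde} has a weak solution, which is unique in law and strong Markov (see~\cite{Krylov69} and~\cite[Exercise~7.3.4]{SV}). Let $p_t(x)\in L^2(\R^2)$ be the kernel constructed in Lemma~\ref{lem:kernel} below. For smooth $\s$ it is the density at time $t$ of the \emph{driftless} diffusion started at $x$. In general it is a limit of such densities. Define
\begin{equation}
\label{eq:defs}
k_t(x,y):=\langle p_t(x),p_t(y)\rangle_{L^2},\qquad
G_R:=\int_0^{R^2}k_t\dd t,\qquad
M:=\int_0^\infty\gr_{xy}k_t\dd t,
\end{equation}
where $\gr_{xy}$ denotes the matrix $(\partial_{x_i}\partial_{y_j})_{i,j}$. Thus $G_R$ is the expected collision local time of two independent copies up to time $R^2$.

\begin{proposition}
\label{prop:M}
Let $d=2$ and let Assumption~\ref{ass} hold. Then $M$ is well defined and continuous off the diagonal. There exist $N\geq1$ and $\delta\in(0,1/4)$, depending only on $K$, with the following property. If $r:=|x-y|>0$ and $e$ is a unit vector orthogonal to $x-y$, then there is a point $w_*=(x+se,y+s'e)$, with $s,s'\in[0,Nr]$, such that
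\[
|M|\geq\tfrac12(Nr)^{-2}\qquad\text{on the ball }D(w_*,\delta r)\subset\R^4.
\]
\end{proposition}

We can now define the coupling. Set
\begin{equation}
\label{eq:coupling}
\Gamma(x,y):=\frac{M(x,y)}{2\left(|M(x,y)|+|x-y|^{-2}\right)},\qquad
\bA(x,y):=\begin{pmatrix}a(x)&\Gamma(x,y)\\ \Gamma(x,y)^T&a(y)\end{pmatrix},
\end{equation}
with $\Gamma:=0$ on the diagonal. Since $|\Gamma|\leq1/2$, we have $\frac12I\leq\bA\leq(K^2+1)I$. A martingale problem with bounded Borel coefficients and a uniformly elliptic diffusion matrix has a strong Markov family of solutions~\cite{Krylov73}. Take such a family for the diffusion matrix $\bA$ and the drift $(\mu(x),\mu(y))$, and run it until $\rho_0$. From then on let $X=Y$ follow~\eqref{eq:sde}. By L\'evy's characterisation the result is a Markovian coupling, which we call the \emph{improved coupling}.

\begin{remark}
By Lemma~\ref{lem:ito} below, the cross-covariance $\Gamma$ enters the drift of $G_R(W)$ through a term that tends to $\Gamma:M$ as $R\to\infty$. Howard's step, applied to the independent coupling $\Gamma=0$, would maximise this term. Formula~\eqref{eq:coupling} is a continuous version of the maximiser over $\{|\Gamma|\leq1/2\}$.
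\end{remark}

\begin{thm}
\label{thm:plane}
Let $d=2$ and let Assumption~\ref{ass} hold. There exist $C<\infty$ and $\gamma\in(0,1]$, depending only on $K$, such that the improved coupling started at any $(x,y)$ satisfies
\begin{align}
\label{eq:space}
\p(\rho_R\leq\rho_0)&\leq C\left(|x-y|/R\right)^{\gamma}&&\text{whenever }4R\|\mu\|_\infty\leq1,\\
\label{eq:time}
\p(\rho_0>t)&\leq C\left(|x-y|/\sqrt t\right)^{\gamma/2}&&\text{whenever }4\sqrt t\,\|\mu\|_\infty\leq1.
\end{align}
In particular, if $\mu=0$, the improved coupling is successful from all starting points.
\end{thm}

\begin{remark}
A restriction on the scale is unavoidable when $\mu\neq0$, since a bounded drift can carry the two copies off in different directions. Note also that the proof uses the Krylov--Safonov estimate, so Theorem~\ref{thm:plane} is not a new proof of that estimate.
\end{remark}

\section{The higher-dimensional case}
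\label{sec:high}

Throughout this section $\mu=0$. For $K>1$ put
\[
\kappa:=\frac{K-1}{K+1},\qquad \alpha_*:=\frac{d\kappa^2-2}{2-\kappa^2}.
\]
Then $\alpha_*>0$ if and only if $\kappa^2>2/d$. This never happens for $d\leq2$, and for $K=10$ it happens for every $d\geq3$.

\begin{thm}
\label{thm:high}
Let $d\geq3$, $\kappa^2>2/d$ and $0<\alpha<\alpha_*$. There exist a smooth $\Z^d$-periodic function $\vs:\R^d\to[1,K]$ and constants $C,c>0$ such that every co-adapted coupling of the diffusion $\mathrm{d}X_t=\vs(X_t)\dd B_t$, started at any $x\neq y$, satisfies
\[
\p(\rho_0<\infty)\leq C|x-y|^{-\alpha}\qquad\text{and}\qquad\p(\rho_0=\infty)\geq c\min\{1,|x-y|\}.
\]
In particular, no co-adapted coupling from distinct starting points is successful.
\end{thm}

\begin{remark}
As $K\to\infty$ we have $\alpha_*\to d-2$. This is the exponent for the probability that two \emph{independent} Brownian motions ever come within distance one of each other. In this sense the freedom to correlate the noises becomes worthless.
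\end{remark}

The next statement is a form of the result of~\cite{LR,ChenLi}. We include its short proof in order to have an explicit constant.

\begin{proposition}
\label{prop:LR}
Let Assumption~\ref{ass} hold with $K<1+2/\sqrt d$, and let $\s$ be locally Lipschitz. Then there is a successful Markovian coupling from all starting points.
\end{proposition}

Let $K_d$ be the supremum of those $K$ for which every driftless diffusion in $\R^d$, with smooth $\s$ satisfying Assumption~\ref{ass}, has a successful co-adapted coupling from all starting points.

\begin{corollary}
\label{cor}
We have $K_1=K_2=\infty$, while
\[
1+\frac2{\sqrt d}\leq K_d\leq1+\frac{2\sqrt2}{\sqrt d-\sqrt2}\qquad\text{for all }d\geq3.
\]
\end{corollary}

Hence, in high dimensions, no co-adapted coupling can tolerate an oscillation $K-1$ much more than $\sqrt2$ times that tolerated by reflection. We do not determine the exact value of $K_d$. The construction behind Theorem~\ref{thm:high} also shows that the exponent in Theorem~\ref{thm:plane} must degenerate as $K\to\infty$.

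\begin{proposition}
\label{prop:exponent}
Let $d=2$, $K>1$ and $8K/(K^2+6K+1)<\gamma<1$. There exist a smooth periodic $\vs:\R^2\to[1,K]$, points $x\neq y$ and $c>0$ such that every co-adapted coupling of $\mathrm{d}X_t=\vs(X_t)\dd B_t$ started at $(x,y)$ satisfies $\p(\rho_R\leq\rho_0)\geq cR^{-\gamma}$ for all $R>|x-y|$.
\end{proposition}

\section{Examples}
\label{sec:examples}

\subsection{Brownian motion}
Let $d=2$ and $\s=I$, and write $r=|x-y|$ and $v=(x-y)/r$. Then $k_t=(4\pi t)^{-1}\e^{-r^2/(4t)}$ and
\[
M(x,y)=\frac{I-2vv^T}{2\pi r^2}.
\]
So $\Gamma$ is a constant multiple of the reflection matrix of~\cite{LR}.

\subsection{Functions of the distance do not suffice}
\label{sec:distance}
Let $d=2$, $\mu=0$ and $K\geq3$. Let $\s=\diag(1,K)$ on $\{x_1>0\}$ and $\s=I$ elsewhere, and consider the pairs $x=(r/2,0)$, $y=-x$. Under any coupling, the covariance rate $\Sigma$ of $Z$ at such a pair satisfies $\Sigma_{11}\leq4$ and $\Sigma_{22}\geq(K-1)^2\geq4$. Suppose that $f'>0$ and that $f(|Z|)$ has non-positive drift at all these pairs. Then $f''(r)+f'(r)/r\leq0$, so $f(0+)=-\infty$. Such an $f$ cannot show that the copies meet. Theorem~\ref{thm:plane} nevertheless applies.

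\subsection{Controlled diffusions}
Consider controlled coefficients $\s(x,p)$, $\mu(x,p)$ that are bounded and uniformly elliptic, as in~\cite[Assumption~1]{JMS}. For every Borel policy $\pi$, the coefficients $\s(\cdot,\pi(\cdot))$ and $\mu(\cdot,\pi(\cdot))$ can be normalised to satisfy Assumption~\ref{ass} with bounds independent of $\pi$. If $d=2$ and $\varphi$ is small, \eqref{eq:space} shows that copies started within $(\epsilon/C)^{1/\gamma}\varphi$ of each other meet before separating by $\varphi$, with probability at least $1-\epsilon$. This is the conclusion of~\cite[Lemma~7]{JMS}, now uniform in the starting point and over all Borel policies.

If $d\geq3$, take the action space $[1,10]$, $\s(x,p)=pI$, $\mu=0$ and the smooth policies $\pi_m(x):=\vs(mx)$, with $\vs$ from Theorem~\ref{thm:high}. By scaling, every co-adapted coupling under $\pi_m$ satisfies $\p(\rho_0<\infty)\leq C(m|x-y|)^{-\alpha}$. For fixed $x\neq y$ this tends to zero as $m\to\infty$.

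\section{Proofs}
\label{sec:proofs}

\subsection{Auxiliary results - the planar case}
In this subsection and the next, $d=2$ and $L:=\frac12\tr(a\he)$. The letters $C$ and $c$ denote positive constants that depend only on $K$ and may change from line to line.

\subsubsection{The heat kernel}
We use three classical results. In (A) and (C) the matrix $a$ is smooth with bounded derivatives, and $P_t$ is the semigroup generated by $L$.
\begin{itemize}
\item[(A)] \cite{KS}. There is $\beta=\beta(K)\in(0,1)$ such that $\|P_{1+h}f-P_1f\|_\infty\leq Ch^\beta\|f\|_\infty$ for all $h>0$ and bounded Borel $f$. If also $f\geq0$, then $P_1f(x)\leq CP_sf(x)$ for all $x\in\R^2$ and $s\in[2,3]$.
\item[(B)] \cite[Sec.~2.3 and~2.10]{KrylovBook}. Let $X$ solve~\eqref{eq:sde} under Assumption~\ref{ass}. Then $X$ spends zero time in any Lebesgue null set, and It\^o's formula holds for $u(X)$ when $u\in W^{2,2}_{\rm loc}(\R^2)$. If $\mu=0$, then $\E\int_0^\infty\e^{-s}|f(X_s)|\dd s\leq C\|f\|_2$.
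\item[(C)] \cite[Thm~12.4]{GT}. There is $\vartheta=\vartheta(K)\in(0,1)$ such that every $u\in C^2(\R^2)$ satisfies $\|\gr u\|_\infty+[\gr u]_\vartheta\leq C(\|u\|_\infty+\|Lu\|_\infty)$, where $[\cdot]_\vartheta$ is the H\"older seminorm.
\end{itemize}
The exponent $2$ in (B), and all of (C), are special to the plane.

\begin{lemma}
\label{lem:kernel}
There is a $C^1$ map $(t,x)\mapsto p_t(x)$ from $(0,\infty)\times\R^2$ to $L^2(\R^2)$, with $p_t(x)\geq0$, that has the following properties. Here $\gr$ acts on the starting point $x$.
\begin{itemize}
\item[(i)] $\|p_t(x)\|_2^2\geq c/t$ and $\|\partial_tp_t(x)\|_2\leq Ct^{-3/2}$.
\item[(ii)] For all $r\geq0$,
\[
\|\I_{D(x,r)^c}\,p_t(x)\|_2+\sqrt t\,\|\I_{D(x,r)^c}\gr p_t(x)\|_2\leq Ct^{-1/2}\e^{-cr/\sqrt t}.
\]
\item[(iii)] $\|\gr p_t(x)-\gr p_t(x')\|_2\leq Ct^{-1}(|x-x'|/\sqrt t)^\vartheta$.
\item[(iv)] Let $f\in L^2$ and $u(t,x):=\langle p_t(x),f\rangle_{L^2}$. For each $t>0$ we have $u(t,\cdot)\in W^{2,2}_{\rm loc}$ and $Lu(t,\cdot)=\partial_tu(t,\cdot)$ a.e.
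\end{itemize}
\end{lemma}

\begin{proof}
In Steps 1--3, $a$ is smooth with bounded derivatives. The bounds on $a$ are invariant under dilations of $\R^2$. So an estimate proved at one time, for all such $a$, extends to all times by parabolic scaling.

\emph{Step 1: the time derivative.} Let $\omega_t(h)\leq2$ be the operator norm of $(P_h-I)P_t$ on bounded Borel functions. By (A), $\omega_1(h)\leq Ch^\beta$, and we may take $\beta$ irrational. The identity $2(P_h-I)=(P_{2h}-I)-(P_h-I)^2$ gives
\[
\omega_{2t}(h)\leq\tfrac12\omega_{2t}(2h)+\tfrac12\omega_t(h)^2.
\]
Suppose $\omega_t(h)\leq Ch^b$ for all $h>0$, with $b\neq1/2$. For $h<1$ choose $m$ with $2^mh\in[1,2)$ and iterate:
\[
\omega_{2t}(h)\leq2^{1-m}+Ch^{2b}\sum_{i=0}^{m-1}2^{i(2b-1)}\leq Ch^{\min\{1,2b\}}.
\]
After finitely many doublings of $b$ we reach $\omega_{t_0}(h)\leq Ch$ for some $t_0=t_0(K)$. By scaling,
\begin{equation}
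\label{eq:analytic}
\|\partial_tP_tf\|_\infty\leq Ct^{-1}\|f\|_\infty.
\end{equation}

\emph{Step 2: bounds for $f\in L^2$.} Let $f$ be bounded with $\|f\|_2\leq1$, and put $u(t,x):=P_tf(x)$. By (A) and (B),
\begin{equation}
\label{eq:resolvent}
|u(1,x)|\leq C\int_2^3P_s|f|(x)\dd s\leq C\,\E_x\int_0^\infty\e^{-s}|f(X_s)|\dd s\leq C.
\end{equation}
Scaling, \eqref{eq:analytic} and the semigroup property give $\|\partial_t^ju(t,\cdot)\|_\infty\leq Ct^{-j-1/2}$ for $j\leq3$. Since $L\partial_t^ju=\partial_t^{j+1}u$, (C) yields
\begin{equation}
\label{eq:apriori}
\|\partial_t^ju\|_\infty+t^{1/2}\|\gr\partial_t^ju\|_\infty+t^{(1+\vartheta)/2}[\gr\partial_t^ju]_\vartheta\leq Ct^{-j-1/2},\qquad j=0,1,2,
\end{equation}
where the norms are taken in $x$. By density, \eqref{eq:apriori} holds whenever $\|f\|_2\leq1$.

\emph{Step 3: decay.} Suppose in addition that $f=0$ on $D(x,r)$, where $r\geq2$, and let $\tau$ be the exit time from this ball. The process $\e^{-s}\sum_i\cosh((X^i_s-x_i)/K)$ is a supermartingale, so $\E_{x'}\e^{-\tau}\leq C\e^{-cr}$ for $x'\in D(x,1)$. By~\eqref{eq:resolvent}, the strong Markov property at $\tau$ and (B), we get $|u(1,\cdot)|\leq C\e^{-cr}$ on $D(x,1)$. Together with~\eqref{eq:apriori}, this gives $|\gr u(1,x)|\leq C(h^{-1}\e^{-cr}+h^\vartheta)$ for $h\in(0,1)$. Take $h=\e^{-cr/2}$ and rescale. With a new $c$,
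\begin{equation}
\label{eq:decay}
|u(t,x)|+\sqrt t\,|\gr u(t,x)|\leq Ct^{-1/2}\e^{-cr/\sqrt t}\qquad\text{if $f=0$ on $D(x,r)$}.
\end{equation}
For $r<2\sqrt t$ this follows from~\eqref{eq:apriori}. Also, $\E_x|X_t-x|^2\leq2K^2t$ implies
\begin{equation}
\label{eq:mass}
P_t\I_{D(x,2K\sqrt t)}(x)\geq1/2.
\end{equation}

\emph{Step 4: measurable $a$.} Let $a_n\to a$ a.e.\ be mollifications, with semigroups $P^n_t$, and put $u_n(t,x):=P^n_tf(x)$. By~\eqref{eq:apriori}, the functions $u_n$, $\partial_tu_n$ and $\gr u_n$ are locally bounded and equicontinuous, uniformly in $n$ and in $\|f\|_2\leq1$. Apply the Arzel\`a--Ascoli theorem for a countable dense set of $f$. We obtain a subsequence along which $u_n\to u$ in $C^1_{\rm loc}$ for every $f\in L^2$. The limit is a bounded positive linear functional of $f$, so $u(t,x)=\langle p_t(x),f\rangle_{L^2}$ with $p_t(x)\geq0$.

The moduli of continuity are uniform in $f$, so $p$ is $C^1$ as an $L^2$-valued map. Taking suprema over $f$ in the limits of~\eqref{eq:apriori} and~\eqref{eq:decay} gives (ii), (iii) and the second bound in (i). The first bound in (i) follows from~\eqref{eq:mass} and the Cauchy--Schwarz inequality.

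For (iv), diagonalising $a_n$ shows that $K^{-2}|S|^2\leq(\tr a_nS)^2-2\det S$ for every symmetric $2\times2$ matrix $S$. Apply this with $S=\he(\zeta u_n(t,\cdot))$, where $\zeta$ is a smooth cut-off, and integrate. The determinant integrates to zero, so $u_n(t,\cdot)$ is bounded in $W^{2,2}_{\rm loc}$. As $a_n\to a$ in $L^2_{\rm loc}$, the equation $\frac12\tr(a_n\he u_n)=\partial_tu_n$ passes to the limit.
\end{proof}

\subsubsection{The collision potential}
Let $r=|x-y|$. Split the inner product defining $k_t$ into integrals over $D(x,r/2)$ and over its complement, and note that $D(x,r/2)\subset D(y,r/2)^c$. Lemma~\ref{lem:kernel}(ii) gives
\begin{equation}
\label{eq:k}
k_t\geq0,\qquad k_t+t^{1/2}|\gr k_t|+t\,|\gr_{xy}k_t|\leq Ct^{-1}\e^{-cr/\sqrt t}.
\end{equation}
By Lemma~\ref{lem:kernel}(i) and~\eqref{eq:k}, $k_t(x,y)\geq k_t(x,x)-Crt^{-3/2}\geq c/t$ once $t\geq Cr^2$. Write $M_R:=\gr_{xy}G_R$. Integrating in $t$, we find that $M$ is well defined and that, for all $r,R>0$,
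\begin{gather}
\label{eq:G}
c\log^+(R/r)-C\leq G_R\leq C\log^+(R/r)+C,\\
\label{eq:dG}
|\gr G_R|\leq C/r,\qquad |M|\leq C/r^2,\qquad |M-M_R|\leq C/R^2.
\end{gather}

The function $G_R$ need not be $C^2$, but its product structure gives an It\^o formula.

\begin{lemma}
\label{lem:ito}
Under the improved coupling, on the interval $[0,\rho_0)$,
\[
\mathrm{d}G_R(W_s)=\gr G_R(W_s)^T\dd W_s+\left(k_{R^2}+\Gamma:M_R\right)(W_s)\dd s.
\]
\end{lemma}

\begin{proof}
Fix $t>0$ and an orthonormal basis $(f_i)$ of $L^2$, and let $u_i(t,x):=\langle p_t(x),f_i\rangle_{L^2}$. By (B) and Lemma~\ref{lem:kernel}(iv),
\[
\mathrm{d}u_i(t,X_s)=\gr u_i(t,X_s)^T\dd X_s+\partial_tu_i(t,X_s)\dd s,
\]
and likewise for $Y$. Apply the product rule to $u_i(t,X_s)u_i(t,Y_s)$ and sum over $i$. By the Bessel and Parseval relations, the sums and their derivatives $\partial_t$, $\gr$ and $\gr_{xy}$ converge pointwise and boundedly to those of $k_t$. Hence
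\[
\mathrm{d}k_t(W_s)=\gr k_t(W_s)^T\dd W_s+\left(\partial_tk_t+\Gamma:\gr_{xy}k_t\right)(W_s)\dd s.
\]
Integrate over $t\in[\epsilon,R^2]$ by the stochastic Fubini theorem and let $\epsilon\downarrow0$. By~\eqref{eq:k}, all terms converge uniformly away from the diagonal, and $k_\epsilon\to0$ there.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:plane}}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
Let $w',w''\in\R^4$ be pairs whose components are at least $r/2$ apart. By~\eqref{eq:k} and Lemma~\ref{lem:kernel}(ii)--(iii),
\[
|\gr_{xy}k_t(w')-\gr_{xy}k_t(w'')|\leq Ct^{-2}\min\left\{\e^{-cr/\sqrt t},(|w'-w''|/\sqrt t)^\vartheta\right\}.
\]
Bound the minimum by the geometric mean and integrate in $t$:
\begin{equation}
\label{eq:holderM}
|M(w')-M(w'')|\leq Cr^{-2}(|w'-w''|/r)^{\vartheta/2}.
\end{equation}
In particular, $M$ is continuous off the diagonal.

Now let $R:=Nr$, $x':=x+Re$ and $y':=y+Re$. Every pair in the square
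\[
\mathcal S:=\{(x+se,y+s'e):s,s'\in[0,R]\}
\]
has components at least $r$ apart, because $e$ is orthogonal to $x-y$. Therefore
\[
G_R(x,y)+G_R(x',y')-G_R(x,y')-G_R(x',y)=\int_0^R\!\!\int_0^Re^TM_R(x+se,y+s'e)\,e\dd s\dd s'.
\]
The first two pairs on the left are at distance $r$, and the last two are at distance at least $R$. By~\eqref{eq:G}, the left-hand side is at least $c\log N-C$. By~\eqref{eq:dG}, the right-hand side is at most $R^2\max_{\mathcal S}|M|+C$. For $N=N(K)$ large enough, it follows that $|M(w_*)|\geq R^{-2}$ for some $w_*\in\mathcal S$. Finally choose $\delta=\delta(K)$ small by~\eqref{eq:holderM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Fix $R$ with $4R\|\mu\|_\infty\leq1$. Before $\rho_0$, the covariance rate of $Z$ is $a(X)+a(Y)-\Gamma-\Gamma^T\geq I$. So the drift of $|Z|^2$ is at least $2-4R\|\mu\|_\infty\geq1$ before $\rho_0\wedge\rho_R$, and
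\begin{equation}
\label{eq:exit}
\E(\rho_0\wedge\rho_{R'})\leq R'^2\qquad\text{for all }R'\leq R.
\end{equation}
Let $\epsilon_0<1/(6N)$ be a small constant, to be chosen depending only on $K$. For $w=(x,y)$ with $0<r:=|x-y|\leq\epsilon_0R$, define the convex set
\[
\cO(w):=\left\{(x',y')\in D(w,3Nr):\langle x'-y',x-y\rangle>r^2/2\right\}.
\]
On its closure, $r/2\leq|x'-y'|<6Nr<R$. Start $W$ at $w$ and let $\tau$ be its exit time from $\cO(w)$. By~\eqref{eq:exit}, $\E\tau\leq Cr^2$.

\emph{Step 1: the pair visits the region where $M$ is large.} Let $w_*$ be as in Proposition~\ref{prop:M}. We claim that
\begin{equation}
\label{eq:occupation}
\E\int_0^\tau\I_{D(w_*,\delta r)}(W_s)\dd s\geq cr^2.
\end{equation}
Put $\ell(s):=w+(s\wedge1)(w_*-w)$. The ball $D(\ell(s),\delta r)$ lies in $\cO(w)$ for every $s\geq0$. Let $V_s:=(W_{r^2s}-\ell(s))/r$, let $T$ be the first time that $|V|=\delta$, and put $q:=\delta^2-|V|^2$. Up to time $T$, the drift of $V$ is bounded by $C$ and its covariance rate is $\bA$. So the drift of $q^2$ is at least
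\[
4V^T\bA V-Cq\geq2\delta^2-Cq\geq-\Lambda q^2
\]
for some $\Lambda=\Lambda(K)$. Thus $\e^{\Lambda s}q_s^2$, stopped at $T$, is a submartingale. This gives $\delta^4\leq\e^{2\Lambda}\delta^4\p(T>2)$. On $\{T>2\}$ we have $\tau>2r^2$ and $W_s\in D(w_*,\delta r)$ for $s\in[r^2,2r^2]$, which proves~\eqref{eq:occupation}.

\emph{Step 2: the gain at one scale.} Let $\Delta:=G_R(W_\tau)-G_R(w)$. We claim that there are $c_1,C_1>0$, depending only on $K$, such that
\begin{equation}
\label{eq:gain}
|\Delta|\leq C_1,\qquad\E\Delta\geq c_1.
\end{equation}
The first bound follows from~\eqref{eq:dG} and the convexity of $\cO(w)$. For the second, definition~\eqref{eq:coupling} shows that $\Gamma:M\geq0$ everywhere. By Proposition~\ref{prop:M}, $\Gamma:M\geq cr^{-2}$ on $D(w_*,\delta r)$. Since $k_{R^2}\geq0$, Lemma~\ref{lem:ito}, \eqref{eq:dG} and~\eqref{eq:occupation} give
\[
\E\Delta\geq cr^{-2}\,\E\int_0^\tau\I_{D(w_*,\delta r)}(W_s)\dd s-C\left(\frac{\|\mu\|_\infty}r+\frac1{R^2}\right)\E\tau\geq c-C\epsilon_0.
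\]
Choosing $\epsilon_0$ small proves~\eqref{eq:gain}. Let $\lambda:=c_1/(2C_1^2)$, so that $|\lambda\Delta|\leq1/2$. From $\e^{-u}\leq1-u+u^2$ for $|u|\leq1$ we get
\begin{equation}
\label{eq:contraction}
\E\,\e^{-\lambda\Delta}\leq\theta:=1-\lambda c_1/2\in(0,1).
\end{equation}

\emph{Step 3: iteration.} Estimate~\eqref{eq:space} is trivial if $r=0$ or, after enlarging $C$, if $r>\epsilon_0R$. Otherwise put $\tau_0:=0$. As long as $|Z_{\tau_n}|\leq\epsilon_0R$, let $\tau_{n+1}$ be the first exit time from $\cO(W_{\tau_n})$ after $\tau_n$. Let $n_*:=\inf\{n:|Z_{\tau_n}|>\epsilon_0R\}$. By~\eqref{eq:contraction} and the strong Markov property,
\[
S_n:=\theta^{-(n\wedge n_*)}\exp\left(-\lambda G_R(W_{\tau_{n\wedge n_*}})\right)
\]
is a positive supermartingale. On $\{n_*<\infty\}$, \eqref{eq:G} gives $G_R(W_{\tau_{n_*}})\leq C$, so $S_{n_*}\geq c$. Hence, by~\eqref{eq:G} again,
\[
\p(n_*<\infty)\leq C\e^{-\lambda G_R(w)}\leq C(r/R)^\gamma
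\]
for some $\gamma=\gamma(K)\in(0,1]$.

On $\{n_*=\infty\}$ the sequence $S_n$ has a finite limit a.s., so $G_R(W_{\tau_n})\to\infty$. By~\eqref{eq:G}, $Z_{\tau_n}\to0$. The times $\tau_n$ increase and are all smaller than $\rho_0\wedge\rho_R$, which is finite by~\eqref{eq:exit}. By continuity, $Z$ vanishes at their limit, and so $\rho_0<\rho_R$. This proves~\eqref{eq:space}.

For~\eqref{eq:time} we may assume $0<r\leq\sqrt t$. Take $R:=r^{1/2}t^{1/4}\leq\sqrt t$. Then
\[
\p(\rho_0>t)\leq\p(\rho_R\leq\rho_0)+\p(\rho_0\wedge\rho_R>t)\leq C(r/R)^\gamma+R^2/t\leq C(r/\sqrt t)^{\gamma/2}.\qedhere
\]
\end{proof}

\subsection{Auxiliary results - the higher-dimensional case}
From now on $d\geq2$, $K>1$ and $\mu=0$. For $\s=\vs I$ and a smooth function $\Phi(x,y)$, the drift of $\Phi(W)$ under a co-adapted coupling is $\cL^{J_t}\Phi(W_t)$, where
\[
\cL^J:=\tfrac12\vs(x)^2\Delta_x+\tfrac12\vs(y)^2\Delta_y+\vs(x)\vs(y)\,J:\gr_{xy}.
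\]
On a function $\psi$ of $z=x-y$ alone, $\cL^J\psi=\frac12\tr(\Sigma\,\he\psi)$, where $\Sigma:=(\vs(x)^2+\vs(y)^2)I-\vs(x)\vs(y)(J+J^T)$. Since $\|J\|\leq1$,
\begin{equation}
\label{eq:Sigma}
(\vs(x)-\vs(y))^2I\leq\Sigma\leq(\vs(x)+\vs(y))^2I.
\end{equation}

For $\delta\in(0,1/8]$ let $\cN_\delta:=\Z^d+[-\delta,\delta]^d$. We need a smooth $1$-periodic function $F_\delta:\R\to\R$ with
\begin{equation}
\label{eq:F}
|F_\delta|,|F_\delta'|\leq16\delta,\qquad F_\delta''\leq8\delta,\qquad F_\delta''\leq-1\text{ on }\Z+[-\delta,\delta].
\end{equation}
To construct it, take a smooth $1$-periodic $b:\R\to[0,2]$ that equals $2$ within distance $\delta$ of $\Z$ and vanishes beyond distance $2\delta$. Let $F_\delta$ be the periodic solution, with mean zero, of $F_\delta''=\int_0^1b-b$.

\subsubsection{Decoupling the speeds}
Given a smooth $1$-periodic function $s:\R\to[1,K]$, let $\nu$ be the probability measure on $[0,1]$ with density proportional to $s^{-2}$. For a symmetric polynomial $g$ in two variables, put
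\[
\bar g:=\iint g(s(\xi),s(\xi'))\,\nu(\mathrm{d}\xi)\,\nu(\mathrm{d}\xi').
\]
The next lemma expresses the fact that the speeds of the two copies can be made to behave as if they were independent.

\begin{lemma}
\label{lem:corrector}
For any such $s$ and $g$, any $\delta\in(0,1/8]$ and any $\eta>0$, there exist a smooth $\Z^d$-periodic $\vs:\R^d\to[1,K]$ and a smooth $\chi:\R^{2d}\to\R$ such that $|\chi|+|\gr\chi|\leq\eta$ and
\[
\cL^J\chi(x,y)+g(\vs(x),\vs(y))\leq\bar g+\eta\qquad\text{whenever }x-y\notin\cN_\delta\text{ and }\|J\|\leq1.
\]
\end{lemma}

\begin{proof}
Choose an integer $m\geq1/\delta$. The grid of mesh $1/m$ divides the torus $\R^d/\Z^d$ into open cubes $Q_1,\dots,Q_{m^d}$. If $x$ and $y$ project into the same cube, then $x-y\in\cN_\delta$. Let $\delta'\in(0,1/8]$. Choose smooth functions $\omega_j,\tilde\omega_j$ on the torus, with values in $[0,1]$ and compact support in $Q_j$, as follows. We require $\omega_j=1$ at all points of $Q_j$ at distance at least $\delta'/m$ from its boundary, and $\tilde\omega_j=1$ on the support of $\omega_j$. Put $\omega:=\sum_j\omega_j$. For a large integer $n$ define
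\[
\vs(x):=1+\sum_j\tilde\omega_j(x)\left(s(n^jx_1)-1\right).
\]
This function is smooth and periodic, takes values in $[1,K]$, and equals $s(n^jx_1)$ on the support of $\omega_j$.

Let $g_1(\xi'):=\int g(s(\xi),s(\xi'))\,\nu(\mathrm{d}\xi)$. The equations
\[
\tfrac12s(\xi)^2\,\partial_\xi^2U(\xi,\xi')=g_1(\xi')-g(s(\xi),s(\xi')),\qquad\tfrac12s(\xi')^2\,V''(\xi')=\bar g-g_1(\xi')
\]
have smooth periodic solutions, because their right-hand sides have $\nu$-mean zero in $\xi$ and in $\xi'$, respectively. For $j>l$ put
\[
\chi_{jl}(x,y):=n^{-2j}U(n^jx_1,n^ly_1)+n^{-2l}V(n^ly_1),\qquad\chi_{lj}(x,y):=\chi_{jl}(y,x).
\]
Below, $O(1/n)$ is uniform in $x$, $y$ and $J$, with all parameters other than $n$ fixed. We have $|\chi_{jl}|+|\gr\chi_{jl}|=O(1/n)$. For $j>l$, the only non-zero second derivatives are
\[
\partial_{x_1}^2\chi_{jl}=\partial_\xi^2U,\qquad
\partial_{y_1}^2\chi_{jl}=V''+n^{2(l-j)}\partial_{\xi'}^2U,\qquad
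\partial_{x_1}\partial_{y_1}\chi_{jl}=n^{l-j}\partial_\xi\partial_{\xi'}U.
\]
The mixed derivative is the only one that the coupling can act on, and it is $O(1/n)$. Write $g$ for $g(\vs(x),\vs(y))$. For all $j\neq l$, using the symmetry of $g$ when $j<l$, we obtain $\cL^J\chi_{jl}=\bar g-g+O(1/n)$ on the support of $\omega_j(x)\omega_l(y)$.

Let $\chi_1:=\sum_{j\neq l}\omega_j(x)\omega_l(y)\chi_{jl}$. Terms of $\cL^J\chi_1$ in which a derivative falls on a cut-off are $O(1/n)$. If $x-y\notin\cN_\delta$, then $\omega_j(x)\omega_j(y)=0$ for all $j$, and so
\begin{equation}
\label{eq:chi1}
\cL^J\chi_1+g-\bar g=(1-\omega(x)\omega(y))(g-\bar g)+O(1/n)\leq\Theta\left(\I_{\{\omega(x)<1\}}+\I_{\{\omega(y)<1\}}\right)+O(1/n),
\end{equation}
where $\Theta:=\max_{[1,K]^2}|g-\bar g|$.

It remains to correct for the boundaries of the cubes. Let $\chi_0(x):=m^{-2}\sum_iF_{\delta'}(mx_i)$. If $\omega(x)<1$, then some $mx_i$ is within $\delta'$ of $\Z$. Hence~\eqref{eq:F} gives $\vs^2\Delta\chi_0\leq8dK^2\delta'-\I_{\{\omega<1\}}$. Set
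\[
\chi(x,y):=\chi_1(x,y)+2\Theta\left(\chi_0(x)+\chi_0(y)\right).
\]
By~\eqref{eq:chi1}, $\cL^J\chi+g-\bar g\leq16dK^2\Theta\delta'+O(1/n)$ when $x-y\notin\cN_\delta$. Also $|\chi|+|\gr\chi|\leq128d\Theta\delta'+O(1/n)$ everywhere. Choose first $\delta'$ small and then $n$ large.
\end{proof}

\subsubsection{A supermartingale for all couplings}

\begin{lemma}
\label{lem:barrier}
Let $-1<\alpha<\alpha_*$ and $\alpha\neq0$. There exist a smooth $\Z^d$-periodic $\vs:\R^d\to[1,K]$, a constant $R_0\geq1$ and a function $\Phi$, smooth off the diagonal, such that
\[
\tfrac12|x-y|^{-\alpha}\leq\alpha\Phi(x,y)\leq2|x-y|^{-\alpha}\qquad\text{and}\qquad\cL^J\Phi(x,y)\leq0
\]
whenever $|x-y|\geq R_0$ and $\|J\|\leq1$.
\end{lemma}

\begin{proof}
Write $z=x-y$, $v=z/|z|$, $\phi(z):=\alpha^{-1}|z|^{-\alpha}$ and $h(z):=|z|^{-\alpha-2}$. Then $\he\phi=h\,((\alpha+2)vv^T-I)$. By~\eqref{eq:Sigma}, for any $\vs$ and $J$,
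\begin{equation}
\label{eq:phi}
\cL^J\phi\leq h\,g_0(\vs(x),\vs(y)),\qquad g_0(p,q):=\tfrac12\left[(\alpha+1)(p+q)^2-(d-1)(p-q)^2\right].
\end{equation}

\emph{Step 1: the profile.} With $m_i:=\int s^i\dd\nu$ we have $\bar g_0=(d+\alpha)m_1^2-(d-2-\alpha)m_2$. Consider the step function equal to $1$ on a fraction $1/(K+1)$ of the period and to $K$ on the rest. For it, $\nu(s=1)=K/(K+1)$, so $m_2=K$ and $m_1^2=4K^2/(K+1)^2=K(1-\kappa^2)$. Hence
\[
\bar g_0=K(2-\kappa^2)(\alpha-\alpha_*)<0.
\]
Fix a smooth approximation $s$, with values in $[1,K]$, for which still $\bar g_0<0$. Then fix $\epsilon\in(0,1)$ so small that $g:=g_0+8dK^2\epsilon$ satisfies $\bar g<0$.

\emph{Step 2: near the lattice.} When $z$ is close to $\Z^d$, the two speeds may agree and Lemma~\ref{lem:corrector} does not apply. We make the test function concave there. Fix $\delta\in(0,1/8]$ with $8(\alpha+4)\delta\leq\epsilon$, and put
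\[
\psi(z):=\phi(z)+(\alpha+4)h(z)\sum_iF_\delta(z_i).
\]
Then
\[
\he\psi=h\left[(\alpha+2)vv^T-I+(\alpha+4)\diag(F_\delta''(z_i))+E(z)\right],
\]
where $\|E(z)\|=O(1/|z|)$. Choose $R_0\geq1$ with $\|E(z)\|\leq\epsilon$ for $|z|\geq R_0$, and restrict to such $z$. Let $T:=\tr\Sigma\in[0,4dK^2]$, and again write $g$ for $g(\vs(x),\vs(y))$. By~\eqref{eq:F} and~\eqref{eq:phi},
\[
\cL^J\psi\leq h(g_0+\epsilon T)\leq h(g-\epsilon T).
\]
If $z\in\cN_\delta$, then also $\he\psi\leq-2hI$, so $\cL^J\psi\leq-\epsilon hT$. Fix a smooth periodic $\zeta:\R^d\to[0,1]$ that vanishes on $\cN_{\delta/2}$ and equals $1$ off $\cN_\delta$. A convex combination of the two bounds gives
\begin{equation}
\label{eq:psi}
\cL^J\psi\leq h(\zeta^2g-\epsilon T).
\end{equation}
This holds for every $\vs$ with values in $[1,K]$.

\emph{Step 3: adding the corrector.} Take $\vs$ and $\chi$ from Lemma~\ref{lem:corrector}, applied with $\delta/2$ and a small $\eta\in(0,1)$. Put
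\[
\Phi(x,y):=\psi(z)+h(z)\zeta(z)^2\chi(x,y).
\]
In what follows, $C$ is independent of $\eta$ and $\vs$. We have $|\gr(h\zeta^2)|\leq Ch\zeta$ and $\|\he(h\zeta^2)\|\leq Ch$. Hence $|\chi\,\cL^J(h\zeta^2)|\leq C\eta hT$. The cross term in the product rule for $\cL^J$ is the covariation rate of $\chi$ and $h\zeta^2$. The quadratic variation rates of these functions are at most $C\eta^2$ and $Ch^2\zeta^2T$. By the Cauchy--Schwarz inequality, the cross term is therefore at most $C\eta h\zeta\sqrt T\leq C\eta h(\zeta^2+T)$. Combining these bounds with~\eqref{eq:psi} and Lemma~\ref{lem:corrector}, we get
\[
\cL^J\Phi\leq h\left[\zeta^2(\bar g+C\eta)-(\epsilon-C\eta)T\right].
\]
This is non-positive for small $\eta$. Finally, $\Phi-\phi=O(|z|^{-\alpha-2})$, so the bounds on $\alpha\Phi$ hold after enlarging $R_0$.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:high}}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
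Take $\vs$, $R_0$ and $\Phi$ from Lemma~\ref{lem:barrier}. Consider any co-adapted coupling with $r:=|x-y|>R_0$, and let $\tau$ be the first time that $|Z|=R_0$. Then $\Phi(W_{\cdot\wedge\tau})$ is a positive bounded supermartingale. Hence
\[
\p(\rho_0<\infty)\leq\p(\tau<\infty)\leq4(R_0/r)^\alpha.
\]
The outer inequality is trivial for $r\leq R_0$, so the first estimate follows.

Let $R_1:=8^{1/\alpha}R_0$. If $r\geq R_1$, then $\p(\rho_0=\infty)\geq1/2$. If $r<R_1$, then $Z$ stopped at $\rho_0\wedge\rho_{R_1}$ is a bounded martingale, which gives $r\leq R_1\p(\rho_{R_1}\leq\rho_0)$. On the event $\{\rho_{R_1}\leq\rho_0\}$, either $\rho_0=\rho_{R_1}=\infty$ or $\rho_{R_1}<\rho_0$. In the second case, the supermartingale argument started at $\rho_{R_1}$ shows that $\rho_0=\infty$ with conditional probability at least $1/2$. Thus $\p(\rho_0=\infty)\geq r/(2R_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LR}]
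Let $v:=Z/|Z|$ and $\Pi:=I-vv^T$. Take $\mathrm{d}B'=(I-2vv^T)\dd B$ before $\rho_0$ and $\mathrm{d}B'=\mathrm{d}B$ afterwards. The coefficients are bounded and locally Lipschitz off the diagonal, so this defines a Markovian coupling. Before $\rho_0$ we have $\mathrm{d}Z=\Lambda\dd B$, where
\[
\Lambda v=(\s(X)+\s(Y))v,\qquad\Lambda\Pi=(\s(X)-\s(Y))\Pi.
\]
The radial variance is $|v^T\Lambda|^2\geq(v^T\Lambda v)^2\geq4$. Since $\|\s(X)+\s(Y)-(K+1)I\|\leq K-1$, the tangential variance is
\[
|\Pi\Lambda|^2=|\Pi\Lambda v|^2+|\Pi\Lambda\Pi|^2\leq(K-1)^2+(d-1)(K-1)^2=d(K-1)^2.
\]
Put $\gamma:=1-d(K-1)^2/4>0$. By It\^o's formula, $|Z|^\gamma$ is a supermartingale, so $\p(\rho_R<\rho_0)\leq(|x-y|/R)^\gamma$. The drift of $|Z|^2$ is at least $4$ before $\rho_0$, so $\rho_0\wedge\rho_R<\infty$ a.s. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $d=1$, the difference of two independent copies is a continuous martingale with quadratic variation at least $2t$, and so it hits zero. The case $d=2$ is Theorem~\ref{thm:plane}. For $d\geq3$, the lower bound is Proposition~\ref{prop:LR}. The upper bound is Theorem~\ref{thm:high}, since $\kappa^2>2/d$ is equivalent to $K>(\sqrt d+\sqrt2)/(\sqrt d-\sqrt2)$.
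\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exponent}]
For $d=2$ we have $\alpha_*=-8K/(K^2+6K+1)$, so Lemma~\ref{lem:barrier} applies with $\alpha=-\gamma$. Choose $x$ and $y$ with $|x-y|^\gamma=8R_0^\gamma$. Stopped when $|Z|$ leaves $(R_0,R)$, the process $\alpha\Phi(W)$ is a bounded submartingale. Unless $|Z|$ leaves this interval through $R_0$, we have $\rho_R\leq\rho_0$. Therefore
\[
4R_0^\gamma\leq\alpha\Phi(x,y)\leq2R_0^\gamma+2R^\gamma\,\p(\rho_R\leq\rho_0),
\]
which is the claim with $c=R_0^\gamma$.
\end{proof}

\end{document}
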